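# A short proof of the trace theorem for hyperbolic fillings of complete doubling spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butler proved that the Besov spaces on a complete doubling metric measure space are the trace spaces of the Dirichlet and Newtonian spaces on its uniformized hyperbolic filling. We prove the full theorem directly from the definitions. The new step is an elementary argument that extends functions of finite energy from the filling to its completion. It makes Gromov hyperbolicity, uniformity, Poincaré inequalities, capacities and Lebesgue points unnecessary.

## 1. Introduction

### Setting

Let $(Z,d)$ be a complete metric space with a Borel regular measure $\nu$ such that
$$0<\nu(B(z,2r))\le C_\nu\,\nu(B(z,r))<\infty$$
for all open balls. All measures are taken to be complete. Fix $1\le p<\infty$, $0<\theta<1$ and $\alpha,\tau>1$. Put $\beta=p(1-\theta)$ and $r_n=\alpha^{-n}$. Constants, including those implicit in $\lesssim$ and $\asymp$, depend only on $C_\nu,p,\theta,\alpha,\tau$.

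**Besov spaces.** Set
$$[f]^p=\iint_{z\ne y}|f(z)-f(y)|^p\,\kappa(z,y)\,d\nu(y)\,d\nu(z),\qquad \kappa(z,y)=\frac{d(z,y)^{-\theta p}}{\nu(B(z,d(z,y)))}.$$
The space $\tilde B^\theta_p(Z)$ consists of all $f\in L^p_{\rm loc}(Z)$ whose seminorm $[f]$ is finite. The space $\check B^\theta_p(Z)=\tilde B^\theta_p(Z)\cap L^p(Z)$ has the norm $\|f\|_p+[f]$.

**Sobolev spaces.** A Borel function $g\ge0$ on a metric measure space $Y$ is an *upper gradient* of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every nonconstant compact rectifiable curve $\gamma$, where $x,y$ are its endpoints. The left side is read as $\infty$ if $u(x)$ or $u(y)$ is infinite. The space $\tilde D^{1,p}(Y)$ consists of the measurable $u$ with $\|u\|_{D^{1,p}}=\inf_g\|g\|_p<\infty$, the infimum being over upper gradients. The space $\tilde N^{1,p}(Y)=\tilde D^{1,p}(Y)\cap L^p(Y)$ has the seminorm $\|u\|_p+\|u\|_{D^{1,p}}$.

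**The filling.** For $n\in\mathbb Z$ choose a maximal set $S_n\subset Z$ with mutual distances at least $r_n$. Let $V_n=S_n\times\{n\}$ and $V=\bigcup_nV_n$. For $v=(z,n)$ write
$$z_v=z,\qquad h(v)=n,\qquad r_v=r_n,\qquad B_v=B(z,\tau r_n).$$
Join distinct vertices $v,w$ by an edge if $|h(v)-h(w)|\le1$ and $B_v\cap B_w\neq\emptyset$. Each edge $vw$ is a copy of $[0,1]$ with coordinate $t$, and $h$ is extended affinely to it. Give this edge the length element and measure
$$ds=\alpha^{-h}\,dt,\qquad d\mu=2\big(\nu(B_v)+\nu(B_w)\big)\,\alpha^{-\beta h}\,dt .$$
Let $X$ be the resulting graph with its path metric $d_\rho$. Then $(X,\mu)$ is the space $(X_\rho,\mu_\beta)$ of [Bu].

We check in Section 2 that the completion of $X$ is $\bar X=X\sqcup Z$, with $d_\rho\asymp d$ on $Z$. By doubling, these two metrics give comparable Besov seminorms. We set $\mu(Z)=0$.

**Theorem** (Butler [Bu, Theorem 1.1]). *There are bounded linear operators*
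$$T:\tilde D^{1,p}(X)\to\tilde B^\theta_p(Z),\qquad P:\tilde B^\theta_p(Z)\to\tilde D^{1,p}(\bar X)$$
*with $T(Pf)=f$ $\nu$-a.e. The operator $T$ restricts to a bounded operator $\tilde N^{1,p}(X)\to\check B^\theta_p(Z)$. There is a cutoff function $\xi$ such that the truncation $P_0f=\xi\,Pf$ is a bounded linear operator $\check B^\theta_p(Z)\to\tilde N^{1,p}(\bar X)$ with $T(P_0f)=f$ $\nu$-a.e.*

Here $T$ acts on a function on $\bar X$ through its restriction to $X$.

### Previous proofs

For compact $Z$ the theorem is due to Björn, Björn and Shanmugalingam [BBS], and Butler's proof follows their plan. It has two parts.

The first part compares the Besov seminorm with an energy on the graph. Elementary arguments for this are known. They use the Poisson extension by ball averages of Bonk and Saksman [BSa], telescoping sums and a discrete Hardy inequality. See [BSS], [So], [BBS], the end of [Bu, Section 6], and the short recent account of the inhomogeneous discrete case in [Ch, Theorem 2.7]. Traces are defined as limits along rays in [HX]. Sections 4 and 5 below are streamlined versions of these arguments.

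The second part is the passage from $X$ to $\bar X$. The function $Pf$ needs an upper gradient along curves in $\bar X$, and such a curve may meet $Z$ at uncountably many times. Butler uses the hyperbolicity of the filling and the uniformity of $X$ to show that $\mu$ is doubling and supports a Poincaré inequality. This relies on two companion papers. He then applies an extension theorem for uniform domains [BSh]. To identify the boundary values he uses density of Lipschitz functions, capacity theory and quasi-everywhere Lebesgue point theorems.

Gibara and Shanmugalingam [GS] later proved a homogeneous trace theorem for general unbounded uniform domains. They assume uniformity, doubling and a Poincaré inequality, and quote [AS] for the passage to the completion. In general, extension to the completion can fail without a Poincaré inequality [BB, Section 4]. Every proof of the full theorem that I know of uses this theory.

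### What is new

The contribution is the proof of Proposition 3, which replaces the entire second part. We retract $\bar X$ onto the subgraph $\{h\le n\}$ and cut a given curve into arcs of length about $r_n$. The errors caused by the retraction are $p$-summable over $n$, so they vanish in the limit. The same limit defines the trace, and the single estimate (6) controls both.

The proof quotes nothing beyond basic real analysis, and it treats $p=1$ and $p>1$ together. It works for all $\tau>1$, whereas [Bu] assumes $\tau>\max\{3,\alpha/(\alpha-1)\}$. We do not reprove the doubling property or the Poincaré inequality for $\mu$, which are not part of the theorem.

The method is related to upper gradients "up to a scale" for piecewise constant functions [ACD]. Exceptional curves are discarded by Fuglede's device [Fu].

## 2. Geometry of the filling

For fixed $\lambda$, a ball of radius $\lambda r_n$ contains boundedly many points of $S_n$. This follows from doubling, because the balls of radius $r_n/2$ about these points are disjoint. Hence the graph has bounded degree, and for each $n$ the balls $B_v$, $v\in V_n$, have bounded overlap.

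Doubling also gives $\nu(B_v)\asymp\nu(B_w)$ for adjacent $v,w$. Put $m_v=r_v^\beta\,\nu(B_v)$ and write $\ell$ for length. On every edge $e$ at $v$ we then have
$$\ell(e)\asymp r_v,\qquad d\mu\asymp \frac{m_v}{r_v}\,ds,\qquad \mu(e)\asymp m_v. \tag{1}$$

Enumerate each $V_n$. For $z\in Z$, let $\pi_nz$ be the first $v\in V_n$ with $d(z,z_v)<r_n$, which exists by maximality of $S_n$. The map $\pi_n$ is Borel, and $\pi_nz_v=v$ for $v\in V_n$. The vertices $\pi_nz$ and $\pi_{n+1}z$ are adjacent, so the vertices $\pi_nz$ form an edge path, the *ray of $z$*. With $\eta=\min\{1,\tau-1\}$,
$$d(z,y)\le\eta r_n\quad\Longrightarrow\quad \pi_nz\text{ and }\pi_ny\text{ are equal or adjacent}, \tag{2}$$
because the balls of both vertices contain $y$.

**Lemma 1.** *For distinct vertices $v,w$,*
$$d_\rho(v,w)\asymp\Delta(v,w):=d(z_v,z_w)+r_v+r_w .$$
*They are joined by a path with at most $h(v)+h(w)-2k+1$ edges, for some $k$ with $r_k\asymp d_\rho(v,w)$.*

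*Proof.* If $e=vw$ is an edge, then $\Delta(v,w)\lesssim\ell(e)$. Since $\Delta$ satisfies the triangle inequality, summing along edge paths gives $\Delta\lesssim d_\rho$.

Conversely, let $k$ be the largest integer with $\eta r_k\ge\Delta(v,w)$. Then $k\le h(v),h(w)$. Follow the ray of $z_v$ from $v$ to $\pi_kz_v$, pass to $\pi_kz_w$ using (2), and follow the ray of $z_w$ to $w$. This path has at most the stated number of edges, and its length is $\lesssim\sum_{j\ge k}r_j\asymp r_k\asymp\Delta(v,w)$. ∎

**The completion.** Since edges are compact, a point of $\bar X\setminus X$ is a limit of points $x_j\in X$, no two on the same edge. Any path from $x_j$ to $x_{j+1}$ contains a vertex, so the point is also a limit of distinct vertices. Conversely, a limit of distinct vertices is not in $X$, because the graph is locally finite.

By Lemma 1 and the completeness of $Z$, a sequence of distinct vertices $v_j$ is Cauchy exactly when $r_{v_j}\to0$ and $z_{v_j}$ converges to some $z\in Z$. For two such sequences, $\lim d_\rho(v_j,v_j')\asymp d(z,z')$. Thus $z\mapsto\lim_{n\to\infty}\pi_nz$ is a bi-Lipschitz bijection from $Z$ onto $\bar X\setminus X$. We use it to identify the two sets.

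**Retractions.** Let $X_n=\{x\in X:h(x)\le n\}$. We extend $\pi_n$ to a map $\bar X\to X_n$, which need not be continuous. On $X_n$ it is the identity. A point $x\in X\setminus X_n$ lies on an edge whose endpoints have height at least $n$. Choose one such endpoint $w$ and put $\pi_nx=\pi_nz_w$. Summing edge lengths along rays gives a constant $C_0$ with
$$d_\rho(x,\pi_nx)\le C_0r_n\quad\text{for all }x\in\bar X,\qquad \pi_nx\in V_n\quad\text{if }x\notin X_n. \tag{3}$$

For $v\in V$ let
$$U_v=\{x\in\bar X: d_\rho(x,v)\le(2C_0+2)\,r_v\}.$$
Let $W_v$ be the union of all paths from $v$ with at most $R$ edges, where $R\ge1$ is the constant in the next lemma.

**Lemma 2.** *There is a constant $R$ such that for all $n\in\mathbb Z$ and $v\in V_n$,*
$$U_v\cap X_n\subset W_v\qquad\text{and}\qquad\mu(U_v)\lesssim m_v. \tag{4}$$

*Proof.* An edge that meets $U_v$ has an endpoint in $U_v$, since a path from $v$ enters it through an endpoint.

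A point of $U_v\cap X_n$ lies on an edge of $X_n$, and this edge has an endpoint $w\in U_v$ with $h(w)\le n$. If $w\neq v$, Lemma 1 joins $v$ to $w$ by at most $2(n-k)+1$ edges, where $r_k\lesssim r_n$. This number is bounded, which proves the inclusion.

By Lemma 1, every vertex $w\in U_v$ satisfies $r_w\le Cr_n$ and $B_w\subset B(z_v,Cr_n)$. By (1), bounded degree, bounded overlap and $\beta>0$,
$$\mu(U_v)\lesssim\sum_{w\in V\cap U_v}m_w\lesssim\sum_{j:\ r_j\le Cr_n}r_j^\beta\,\nu(B(z_v,Cr_n))\lesssim m_v .\qquad∎$$

## 3. Passing to the completion

Let $u\in\tilde D^{1,p}(X)$ have an upper gradient $g\in L^p(X)$. Put $\omega_v=\int_{W_v}g\,ds$. The upper gradient inequality along simple paths in $W_v$ gives
$$|u(x)-u(v)|\le\omega_v\qquad\text{for }x\in W_v. \tag{5}$$
The set $W_v$ consists of boundedly many edges, and (1) holds on all of them. So Hölder's inequality gives $m_v(\omega_v/r_v)^p\lesssim\int_{W_v}g^p\,d\mu$. In particular, $u$ is finite everywhere. Each edge lies in boundedly many $W_v$, so
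$$\sum_{v\in V}m_v\Big(\frac{\omega_v}{r_v}\Big)^p=\sum_{v\in V}r_v^{-\theta p}\,\nu(B_v)\,\omega_v^p\lesssim\|g\|_p^p. \tag{6}$$

On $\bar X$ define
$$u_n=u\circ\pi_n,\qquad \bar u=\lim_{n\to\infty}u_n .$$
At each point of $X$ we have $u_n=u$ for large $n$, so $\bar u$ extends $u$.

The real values assigned to $\bar u$ where the limit does not exist play no role in our estimates. To make $u\mapsto\bar u$ linear at every point, we read "lim" in its definition as a fixed linear functional on all real sequences that extends the usual limit. Since $\mu(Z)=0$, the function $\bar u$ is measurable and has the same $L^p(\mu)$ norm as $u$.

**Proposition 3.** $\|\bar u\|_{D^{1,p}(\bar X)}=\|u\|_{D^{1,p}(X)}$.

*Proof.* Put $g=\infty$ on $Z$, and define Borel functions on $\bar X$ by
$$G_n=\Big(\sum_{v\in V_n}\Big(\frac{\omega_v}{r_n}\Big)^p\chi_{U_v}\Big)^{1/p},\qquad G=g+\Big(\sum_{n\in\mathbb Z}G_n^p\Big)^{1/p}.$$
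By (4) and (6), $G\in L^p(\bar X)$. Let $\gamma:[0,L]\to\bar X$, with $L>0$, be a curve parametrized by arc length such that $\int_\gamma G\,ds<\infty$.

For $n$ with $r_n\le L$, cut $\gamma$ into arcs with lengths in $[r_n,2r_n]$. We claim that each arc $\sigma$, with endpoints $x,y$, satisfies
$$|u_n(x)-u_n(y)|\le\int_\sigma(g+2G_n)\,ds. \tag{7}$$
If $\sigma\subset X_n$, this follows from the upper gradient inequality for $u$. Otherwise choose $c\in\sigma\setminus X_n$ and let $v=\pi_nc\in V_n$. By (3), the set $U_v$ contains $\sigma$, $\pi_nx$ and $\pi_ny$. Hence $G_n\ge\omega_v/r_n$ on $\sigma$, and $\pi_nx,\pi_ny\in W_v$ by (4). Now (5) gives
$$|u_n(x)-u_n(y)|\le2\omega_v\le2\int_\sigma G_n\,ds,$$
which proves (7).

We have $G_n\le G$, and $G_n\to0$ wherever $G<\infty$. So $\int_\gamma G_n\,ds\to0$ by dominated convergence. Summing (7) over the arcs gives
$$\limsup_{n\to\infty}|u_n(\gamma(0))-u_n(\gamma(L))|\le\int_\gamma g\,ds. \tag{8}$$

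We next show that $u_n$ converges at the endpoints of $\gamma$. Since $G=\infty$ on $Z$, there are arbitrarily small $t>0$ with $\gamma(t)\in X$. For such $t$ the sequence $u_n(\gamma(t))$ is eventually constant. Applying (8) to $\gamma|_{[0,t]}$ therefore gives
$$\limsup_{n,j\to\infty}|u_n(\gamma(0))-u_j(\gamma(0))|\le2\int_{\gamma|_{[0,t]}}g\,ds .$$
The right side tends to $0$ with $t$. So $u_n(\gamma(0))$ converges, and by symmetry so does $u_n(\gamma(L))$. Thus (8) says that
$$|\bar u(\gamma(0))-\bar u(\gamma(L))|\le\int_\gamma g\,ds .$$

It follows that $g+\varepsilon G$ is an upper gradient of $\bar u$ on $\bar X$ for every $\varepsilon>0$, since its integral over any remaining curve is infinite. Letting $\varepsilon\to0$ and taking the infimum over $g$ gives $\|\bar u\|_{D^{1,p}(\bar X)}\le\|u\|_{D^{1,p}(X)}$. The reverse inequality follows by restriction. ∎

## 4. The trace

Keep the notation of Section 3 and define $Tu=\bar u|_Z$. For $z\in Z$ put
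$$a_n(z)=\omega_{\pi_nz},\qquad A_n(z)=\sum_{j\ge0}a_{n+j}(z).$$
Since $\pi_nz=v$ implies $z\in B_v$, estimate (6) gives $\sum_nr_n^{-\theta p}\|a_n\|_p^p\lesssim\|g\|_p^p$. By Minkowski's inequality and $\theta>0$,
$$\Big(\sum_{n\in\mathbb Z}r_n^{-\theta p}\|A_n\|_p^p\Big)^{1/p}\le\sum_{j\ge0}\alpha^{-j\theta}\Big(\sum_{n\in\mathbb Z}r_{n+j}^{-\theta p}\|a_{n+j}\|_p^p\Big)^{1/p}\lesssim\|g\|_p. \tag{9}$$

By (5), $|u_{n+1}-u_n|\le a_n$ on $Z$. Hence $u_n$ converges $\nu$-a.e., $Tu$ is measurable, and
$$|Tu-u_n|\le A_n. \tag{10}$$
The function $u_0$ takes finitely many values on each ball of $Z$, so (9) and (10) give $Tu\in L^p_{\rm loc}(Z)$.

**The Besov bound.** Let $E_n=\{(z,y):\eta r_{n+1}<d(z,y)\le\eta r_n\}$. For $(z,y)\in E_n$, (2) and (5) give $|u_n(z)-u_n(y)|\le a_n(z)$. Therefore
$$|Tu(z)-Tu(y)|\le2A_n(z)+A_n(y).$$
By doubling, $\kappa(z,y)\asymp\kappa(y,z)$ and $\int_Z\chi_{E_n}(z,y)\,\kappa(z,y)\,d\nu(y)\lesssim r_n^{-\theta p}$. Integrating over each symmetric set $E_n$ and summing, we get
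$$[Tu]^p\lesssim\sum_{n\in\mathbb Z}r_n^{-\theta p}\|A_n\|_p^p\lesssim\|g\|_p^p .$$
So $T:\tilde D^{1,p}(X)\to\tilde B^\theta_p(Z)$ is bounded.

**The $L^p$ bound.** For $v\in V_0$ we have $\mu(W_v)\asymp m_v=\nu(B_v)$, and $|u(v)|\le|u|+\omega_v$ on $W_v$. Hence, using (6),
$$\|u_0\|_{L^p(Z)}^p\le\sum_{v\in V_0}m_v|u(v)|^p\lesssim\sum_{v\in V_0}\Big(\int_{W_v}|u|^p\,d\mu+m_v\omega_v^p\Big)\lesssim\|u\|_p^p+\|g\|_p^p .$$
By (9) and (10), $\|Tu\|_p\lesssim\|u\|_p+\|g\|_p$. So $T:\tilde N^{1,p}(X)\to\check B^\theta_p(Z)$ is bounded.

## 5. The extension

Let $f\in\tilde B^\theta_p(Z)$. Define $F:X\to\mathbb R$ at the vertices by
$$F(v)=\frac1{\nu(B_v)}\int_{B_v}f\,d\nu,$$
and let $F$ be affine in arc length on each edge. Put
$$\delta_n(z)^p=\frac1{\nu(B(z,4\tau r_n))}\int_{B(z,4\tau r_n)}|f(z)-f(y)|^p\,d\nu(y).$$
For $z\neq y$, summing a geometric series gives
$$\sum_{n:\ 4\tau r_n>d(z,y)}\frac{r_n^{-\theta p}}{\nu(B(z,4\tau r_n))}\lesssim\kappa(z,y).$$
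So by Tonelli's theorem,
$$\sum_{n\in\mathbb Z}r_n^{-\theta p}\|\delta_n\|_p^p\lesssim[f]^p. \tag{11}$$

Let $e=vw$ be an edge with $h(v)=n\le h(w)$, and let $z\in B_v$. Both $B_v$ and $B_w$ lie in $B(z,4\tau r_n)$ and have measure comparable to that ball. By Hölder's inequality,
$$|F(v)-f(z)|+|F(w)-f(z)|\lesssim\delta_n(z). \tag{12}$$

**The energy bound.** Let $s_e=|F(v)-F(w)|/\ell(e)$. By (1) and (12),
$$\mu(e)\,s_e^p\lesssim r_n^{-\theta p}\,\nu(B_v)\,|F(v)-F(w)|^p\lesssim r_n^{-\theta p}\int_{B_v}\delta_n^p\,d\nu .$$
The function $g=\sum_es_e\chi_e$ bounds the pointwise Lipschitz constant of the locally Lipschitz function $F$, so it is an upper gradient of $F$ on $X$. Summing over the edges and using bounded degree, bounded overlap and (11), we get $\|g\|_p\lesssim[f]$.

Define $Pf=\bar F$. By Proposition 3, $P:\tilde B^\theta_p(Z)\to\tilde D^{1,p}(\bar X)$ is a bounded linear operator.

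**The identity $T(Pf)=f$.** Applying (12) to the edge from $\pi_nz$ to $\pi_{n+1}z$ gives $|F(\pi_nz)-f(z)|\lesssim\delta_n(z)$. By (11), $\sum_{n\ge0}\delta_n^p$ is integrable, so $\delta_n\to0$ a.e. Hence $T(Pf)=\lim_nF\circ\pi_n=f$ a.e.

**The truncation.** Let $\xi$ equal $1$ on $Z$ and at the vertices of height at least $1$. Let it equal $0$ at the other vertices, and let it be affine in arc length on each edge. Then
$$P_0f=\xi\,Pf=\overline{\xi F},$$
and $T(P_0f)=T(Pf)=f$ a.e., because $\xi(\pi_nz)=1$ for $n\ge1$.

Let $X^+$ be the union of the edges that have an endpoint of height at least $1$. The function $\xi F$ vanishes off $X^+$. The slopes of $\xi$ are bounded by (1), so $\xi F$ has the upper gradient $g+C|F|\chi_{X^+}$ on $X$. If $f\in L^p(Z)$, then (1), Hölder's inequality, bounded overlap and $\beta>0$ give
$$\int_{X^+}|F|^p\,d\mu\lesssim\sum_{n\ge0}\sum_{v\in V_n}m_v|F(v)|^p\le\sum_{n\ge0}r_n^\beta\sum_{v\in V_n}\int_{B_v}|f|^p\,d\nu\lesssim\|f\|_p^p .$$
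By Proposition 3, $\|P_0f\|_{N^{1,p}(\bar X)}\lesssim\|f\|_p+[f]$. This completes the proof of the theorem. ∎

## 6. The operators are the usual ones

The following remarks are not needed for the proof.

*The trace is the restriction to $Z$.* Let $H\in\tilde D^{1,p}(\bar X)$, and form $A_n$ from an upper gradient of $H$ in $L^p(\bar X)$. The upper gradient inequality on the ray from $\pi_nz$ to $z$ gives $|H(z)-H(\pi_nz)|\le A_n(z)$, which tends to $0$ a.e. So $H|_Z=T(H|_X)$ a.e.

*The trace is Butler's.* He defines it as the limit of $\sum_{v\in V_n}u(v)\psi_v$, where $(\psi_v)_{v\in V_n}$ is a partition of unity subordinate to the balls $B_v$. If $\psi_v(z)\ne0$, then $v$ is equal or adjacent to $\pi_nz$. So this sum differs from $u_n$ by at most $a_n$, which tends to $0$ a.e. and in $L^p(Z)$.

*The extensions are Butler's.* Our $Pf$ and $P_0f$ agree with his on $X$, and this determines them up to functions of seminorm zero. Indeed, suppose that $H$ vanishes on $X$ and has an upper gradient $g\in L^p(\bar X)$. We may take $g=\infty$ on $Z$. Along a curve with $\int_\gamma g\,ds<\infty$, the function $H$ is continuous and vanishes a.e., so it vanishes identically. Thus $\varepsilon g$ is an upper gradient of $H$ for every $\varepsilon>0$.

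## References

[AS] H. Aikawa and N. Shanmugalingam, *Carleson-type estimates for p-harmonic functions and the conformal Martin boundary of John domains in metric measure spaces*, Michigan Math. J. 53 (2005).

[ACD] L. Ambrosio, M. Colombo and S. Di Marino, *Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope*, arXiv:1212.3779.

[BB] A. Björn and J. Björn, *Poincaré inequalities and Newtonian Sobolev functions on noncomplete metric spaces*, arXiv:1705.02253.

[BBS] A. Björn, J. Björn and N. Shanmugalingam, *Extension and trace results for doubling metric measure spaces and their hyperbolic fillings*, arXiv:2008.00588.

[BSh] J. Björn and N. Shanmugalingam, *Poincaré inequalities, uniform domains and extension properties for Newton–Sobolev functions in metric spaces*, J. Math. Anal. Appl. 332 (2007).

[BSa] M. Bonk and E. Saksman, *Sobolev spaces and hyperbolic fillings*, J. Reine Angew. Math. 737 (2018), 161–187.

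[BSS] M. Bonk, E. Saksman and T. Soto, *Triebel–Lizorkin spaces on metric spaces via hyperbolic fillings*, arXiv:1411.5906.

[Bu] C. Butler, *Extension and trace theorems for noncompact doubling spaces*, arXiv:2009.10168.

[Ch] A. Y. Chikalov, *On the linearity of extension operators for traces of Besov spaces on metric measure spaces: the limiting case*, arXiv:2607.11604.

[Fu] B. Fuglede, *Extremal length and functional completion*, Acta Math. 98 (1957).

[GS] R. Gibara and N. Shanmugalingam, *Trace and extension theorems for homogeneous Sobolev and Besov spaces for unbounded uniform domains in metric measure spaces*, arXiv:2211.12708.

[HX] M. Huang and Z. Xu, *Characterizations for the existence of traces of first-order Sobolev spaces on hyperbolic fillings*, arXiv:2203.14231.

[So] T. Soto, *Besov spaces via hyperbolic fillings*, arXiv:1606.08082.
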